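# Conformal Cauchy Slice Holography Without the Strong Energy Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

Khan showed that the Hamiltonian constraint of asymptotically Anti-de Sitter gravity can be traded for a real Weyl-anomaly constraint. He assumed that every solution has a unique maximal slice, together with a condition on matter which, for scalars, requires the total potential to be negative everywhere. We extend the equivalence to potentials that are positive in places and unbounded above. These include every polynomial potential, every single-field potential built from polynomials and exponentials, and the Freund–Rubin breathing mode. Maximal slices are replaced by slices whose mean curvature is tied to the scalars, and Weyl transformations by a local renormalization group flow. A single positivity condition then controls both the uniqueness of the slice and a generalized Lichnerowicz equation. The alternative phase space is physically equivalent to the space of solutions that contain such a slice. As in the original theorem, existence of the slice in every solution is not proved.

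## 1 Introduction

The phase space of gravity in an asymptotically Anti-de Sitter (AAdS) spacetime is the space of solutions in the bulk domain of dependence $\Omega$ of a boundary Cauchy surface $\partial\Sigma$. In the ADM description it consists of initial data on a slice $\Sigma$, subject to the Hamiltonian, momentum and Gauss constraints $\mathcal H$, $D_a$ and $G^A$. The conformal method [2] eliminates $\mathcal H$ in two steps. One selects the maximal slice, $K=0$, and then solves the Lichnerowicz equation for the conformal factor. Witten [3] used this to describe the AAdS phase space as a cotangent bundle.

Khan [1] built on this reduction to show that the ADM phase space is equivalent to an alternative one, in which $\mathcal H$ is replaced by a real Weyl-anomaly constraint $\mathcal W+\mathcal A$. The new constraint is solved at the quantum level by CFT partition functions continued to imaginary central charge.

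Both steps of the reduction restrict the matter. Uniqueness of maximal slices is known under the strong energy condition [4, 5]. Solvability of the Lichnerowicz equation for general data requires a sign condition on its highest power [6, 7]. For scalars, both conditions fail once the total potential $V$ is positive somewhere. This already excludes a free field with $m^2>0$, and the mode that controls the radius of the sphere in $AdS_5\times S^5$. The obstruction is real, since the Lichnerowicz equation then has no solution for some data [8, 9]. Slices of large constant mean curvature cure the sign if $V$ is bounded above [6], but neither example is.

We avoid the obstruction by changing the gauge. Our slices obey $K+\mathcal L_nf(\Phi)=\tau(\Phi)$, where $f$ and $\tau$ are functions of the scalars. Their mean curvature is not constant, yet the momentum constraint still decouples. The reason is that the gauge condition generates a flow of the metric and the scalars which preserves that constraint. For suitable $f$ and $\tau$, the Hamiltonian constraint has exactly one solution on each orbit of this flow.

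Several ingredients have precedents. Trading two constraints that gauge fix each other is the basis of shape dynamics [10], where scalars are given zero Weyl weight and a similar bound on the potential appears [11]. The Weyl generator of a conformally coupled scalar was used as a gauge condition in [12]. Our flow has the form of Osborn's local renormalization group [13], with a beta function of holographic type [14]. Weighted mean curvature and its Raychaudhuri equation are familiar from Bakry–Émery geometry [15], and generalized volume functionals from holographic complexity [16]. A nonconstant $K$ has been used to absorb scalar energy in numerical initial data [17]. What is new here is the class of gauges, the existence and uniqueness theorem for the associated constraint equation, and the resulting equivalence of phase spaces for positive potentials.

### Plan of the paper

Section 2 states the theorems. Section 3 reduces the ADM phase space in the new gauge, and Section 4 identifies the result with the alternative phase space. Section 5 constructs the gauge for explicit classes of potentials. Section 6 discusses what remains open. A linear lemma is proved in the Appendix.

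## 2 Statement of Main Results

For $d\ge2$ we consider the bulk action

$$S=\frac1{2\kappa}\int d^{d+1}x\,\sqrt{-\mathbf g}\,\Big(R[\mathbf g]-|\nabla\Phi|^2-2V(\Phi)\Big)+S_{\rm gauge}.\tag{1}$$

The scalars take values in a complete connected Riemannian manifold $\mathcal T$. The smooth potential $V$ includes the cosmological constant, and has a critical point $\Phi_*$ with $V(\Phi_*)=\Lambda<0$. The term $S_{\rm gauge}$ contains Yang–Mills and abelian form fields with constant couplings and field strengths of degree $2\le p\le d$. The compact gauge group may act on $\mathcal T$ by isometries fixing $\Phi_*$. In that case $\nabla\Phi$ is the gauge covariant derivative, and all functions on $\mathcal T$ are taken to be invariant. Single and double primes denote the gradient and Hessian on $\mathcal T$.

Let $\nu$ be the derivative of $\Phi$ along the future unit normal of a slice. Given smooth functions $f$ and $\tau$ on $\mathcal T$, define

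$$\chi=K-K_0,\qquad K_0=\tau-f'\!\cdot\nu .\tag{2}$$

The condition $\chi=0$ says that the slice has mean curvature $e^{-f/d}\tau$ in the metric $e^{2f/d}\mathbf g$. We also need two functions of $(\Phi,\nu)$,

$$P=\tfrac{d-1}{d}K_0^2-|\nu|^2-2V,\tag{3}$$

$$q=|\nu|^2-f''(\nu,\nu)-\tfrac{d-1}{d}(f'\!\cdot\nu)^2+\Big(\tau'+\tfrac{d-2}{d}\tau f'\Big)\!\cdot\nu+\frac{\tau^2}{d}+f'\!\cdot V'-\frac{2V}{d-1},\tag{4}$$

and the following flow, in which $\partial_s\nu$ is a covariant derivative:

$$\partial_s\Phi=\beta:=-(d-1)f',\qquad \partial_s\nu=-d\,\nu+(d-1)(f''\nu-\tau').\tag{5}$$

**Definition.** The pair $(f,\tau)$ is a *clock* for $V$ if

- (C1) $f''\ge0$;
- (C2) $q>0$ for all $(\Phi,\nu)$;
- (C3) on each orbit of (5), the function $e^{2s}P$ takes every positive value.

A slice with $\chi=0$ is a *clock slice*.

Condition (C2) forces the part of $q$ quadratic in $\nu$ to be nonnegative. Together with (C1), this gives

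$$|f'|^2\le \frac d{d-1},\tag{6}$$

so the flow (5) exists for all $s$.

Our first theorem uses the boundary conditions of Section 3.1 and the alternative phase space of Section 4.1.

**Theorem 1.** *Let $(f,\tau)$ be a clock for $V$.*

1. *Each solution contains at most one clock slice.*
2. *The alternative phase space, with constraints $\mathcal W+\mathcal A$, $D_a$, $G^A$, is physically equivalent to the sector of the ADM phase space formed by the solutions that contain a clock slice.*
3. *Every normalizable linearized perturbation of a solution in this sector can be brought to the gauge $\delta\chi=0$ by a unique normalizable lapse.*

*In particular, if every solution contains a clock slice, the ADM and alternative phase spaces are physically equivalent.*

As in [1], physical equivalence means that the reduced phase spaces are symplectomorphic. If $V<0$ everywhere, then $f=\tau=0$ is a clock, and we recover Theorem 1 of [1] for the matter fields listed there. Our second theorem shows how much further the hypothesis reaches.

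**Theorem 2.** *Let $r$ be the distance from $\Phi_*$ in $\mathcal T$. A clock exists in each of the following cases.*

- *(a) $V\le Ce^{ar}$ for some $a<4/\sqrt d$. This includes every polynomial potential on $\mathbb R^n$.*
- *(b) $\mathcal T=\mathbb R^n$, and outside a ball $\partial_rV\ge aV>0$ for some $a>\sqrt d/(d-1)$.*
- *(c) $\mathcal T=\mathbb R$, and each end satisfies the condition in (a) or in (b). This includes every finite sum of terms $c\,\Phi^ke^{a\Phi}$ with $k\in\mathbb N\cup\{0\}$ and $a,c\in\mathbb R$.*

*Moreover, a clock with $\tau=0$ can exist only if*

$$|V'|>\frac{2V}{\sqrt{d(d-1)}}\qquad\text{wherever } V\ge0.\tag{7}$$

*The constant is sharp. For $V=v_1e^{a\Phi}-v_2e^{b\Phi}$ with $v_1,v_2>0$ and $a>b>0$, a clock with $\tau=0$ exists if and only if $a\ge2/\sqrt{d(d-1)}$.*

The proof of Theorem 1 rests on the Poisson bracket of $\mathcal H$ with $\chi$. Read in one direction, it is a Raychaudhuri equation, which forbids a second clock slice. Read in the other, it says that the Hamiltonian constraint is monotone along the flow generated by $\chi$. The conditions $\mathcal H=0$ and $\chi=0$ therefore gauge fix each other. An explicit shift of the momenta then converts $\chi$ into $\mathcal W+\mathcal A$.

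## 3 Phase Space Reduction

### 3.1 The ADM Phase Space

Let $\sigma_{ab}$ be the traceless part of $K_{ab}$. The canonical momenta are

$$\Pi^{ab}=\frac{\sqrt g}{2\kappa}(K^{ab}-Kg^{ab}),\qquad \Pi_I=\frac{\sqrt g}{\kappa}\nu_I,$$

and the Hamiltonian constraint is

$$\mathcal H=-\frac{\sqrt g}{2\kappa}(R+\mathcal E),\qquad \mathcal E=\tfrac{d-1}{d}K^2-|\nu|^2-2V-|\sigma|^2-|\nabla\Phi|^2-\sum_j\rho_j .\tag{8}$$

The $\rho_j\ge0$ are $2\kappa$ times the magnetic and electric energy densities. Under $g\to e^{2s}g$, at fixed gauge potentials and momenta, $\rho_j\to e^{-2k_js}\rho_j$. Here $k_j=p$ or $d+1-p$, so $k_j\ge1$.

Put $\tau_*=\tau(\Phi_*)$, and define the asymptotic curvature of a clock slice by

$$R_\infty=-\frac{d(d-1)}{\ell^2}=2\Lambda-\frac{d-1}{d}\tau_*^2 .\tag{9}$$

If $\tau_*=0$, then $\ell$ is the AdS radius and the slices meet the boundary orthogonally, as in [1]. Otherwise we use slices that meet it at a fixed boost angle. The region $\Omega$ does not depend on this choice.

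Let $\Sigma$ be the interior of a compact connected manifold with boundary, and let $z$ be a boundary defining function. Fix a reference metric $\mathring g=\ell^2z^{-2}\bar g$, where $\bar g$ is smooth up to $\partial\Sigma$ and $|dz|_{\bar g}=1$ there. Write $C_\alpha$ for the smooth tensors which, together with all their covariant derivatives, have $\mathring g$-norm $O(z^\alpha)$.

Fix $0<\epsilon<1$. The space $\mathcal P$ consists of the data for which $g-\mathring g$, $\Phi-\Phi_*$, $\nu$, $\sigma$, the gauge potentials and the electric fields lie in $C_\epsilon$, and $K$ lies in $\mathbb R+C_\epsilon$. Fix also $\mu$ with $\max(\epsilon,\frac{d-1}2)<\mu<d$, and call a variation *normalizable* if it lies in $C_\mu$. The ADM symplectic form converges on normalizable variations, and we always evaluate it on these.

The slices of a solution are spacelike Cauchy surfaces of $\Omega$ carrying data in $\mathcal P$. They are related by Hamiltonian gauge transformations, whose lapse vanishes at the boundary. We take this to mean the following.

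> **(B)** For any two slices, the proper length of the causal curves joining them tends to zero at $\partial\Sigma$, and $\Phi$ stays bounded on these curves.

For example, (B) holds if $z^2\mathbf g$ and $\Phi$ extend continuously to the conformal boundary, and the slices are $C^1$, spacelike and mutually tangent along $\partial\Sigma$. A causal curve joining them at depth $z$ then has coordinate length $o(z)$.

### 3.2 Gauge Orbits of the Clock Constraint

In canonical variables the gauge condition is the vanishing of

$$\mathcal C=2\Pi+\beta^I\Pi_I+\frac{d-1}{\kappa}\sqrt g\,\tau=-\frac{d-1}{\kappa}\sqrt g\,\chi ,\tag{10}$$

where $\Pi=g_{ab}\Pi^{ab}$. This density contains no spatial derivatives. It therefore generates a separate Hamiltonian flow at each point of $\Sigma$. Hamilton's equations are (5) together with

$$\partial_sg_{ab}=2g_{ab},\qquad\partial_sK=d(\tau-K),\qquad\partial_s\sigma^a{}_b=-d\,\sigma^a{}_b .\tag{11}$$

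The gauge potentials and their momenta do not move.

Let $\mathscr F_\omega$ be the map that follows this flow for a time $\omega(x)$ at each point $x$. For $\omega\in C_\epsilon$ these maps form an abelian group acting freely on $\mathcal P$, and they preserve $\mathcal C$. Since $\mathcal C$ is a gauge invariant scalar density,

$$\{D[N^a],\mathcal C[\omega]\}=\mathcal C[\mathcal L_N\omega],\qquad\{G[\alpha],\mathcal C[\omega]\}=0 .\tag{12}$$

Hence, on the surface $\mathcal C=0$, the maps $\mathscr F_\omega$ leave $D_a$ and $G^A$ unchanged.

Given data in $\mathcal P$, let $E(x,s)$ and $F(x,s)$ be the values of $e^{2s}\mathcal E$ and $f(\Phi)$ after flowing by the *constant* $s$. The operator $\nabla$ acts on these functions at fixed $s$. Define

$$Q=q+|\sigma|^2+f''(\nabla_a\Phi,\nabla^a\Phi)+\sum_j\frac{k_j-1}{d-1}\rho_j ,\qquad \xi=\tau-\tfrac{d-1}{d}(K+K_0).$$

For a clock, $Q\ge q>0$.

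**Proposition 1.** *With the right-hand side evaluated on the flowed data,*

$$\partial_sE=2(d-1)e^{2s}(Q+\xi\chi).\tag{13}$$

*For a general function $\omega$, with $\vartheta=\frac12(d-2-\partial_sF)$,*

$$e^{2\omega}\,(R+\mathcal E)\circ\mathscr F_\omega=R+E(x,\omega)-2(d-1)\Big[\nabla^2\omega+\vartheta|\nabla\omega|^2-\nabla F\cdot\nabla\omega\Big].\tag{14}$$

*In a solution, a local foliation with lapse $N$ and zero shift obeys*

$$\partial_t(\sqrt g\,\chi)=\sqrt g\,\Big[\nabla^a(\nabla_aN+N\nabla_af)-(Q+\xi\chi)N\Big].\tag{15}$$

*Proof.* Differentiate the terms of $e^{2s}\mathcal E$ using (5) and (11), and divide by $2(d-1)e^{2s}$. The results are:

| Term of $\mathcal E$ | Contribution |
|---|---|
| $\frac{d-1}dK^2$ | $K\tau-\frac{d-1}dK^2$ |
| $-\lvert\nu\rvert^2$ | $\lvert\nu\rvert^2-f''(\nu,\nu)+\tau'\cdot\nu$ |
| $-2V$ | $f'\cdot V'-\frac{2V}{d-1}$ |
| $-\lvert\sigma\rvert^2$ | $\lvert\sigma\rvert^2$ |
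| $-\lvert\nabla\Phi\rvert^2$ | $f''(\nabla_a\Phi,\nabla^a\Phi)$ |
| $-\rho_j$ | $\frac{k_j-1}{d-1}\rho_j$ |

The first contribution equals $K_0\tau-\frac{d-1}dK_0^2+\xi\chi$. After substituting (2), the first three add up to $q+\xi\chi$. This proves (13).

For nonconstant $\omega$, only $R$ and $|\nabla\Phi|^2$ acquire derivatives of $\omega$. The curvature transforms by

$$e^{2\omega}R[e^{2\omega}g]=R-2(d-1)\nabla^2\omega-(d-1)(d-2)|\nabla\omega|^2 .$$

The scalar gradient becomes $J\nabla\Phi+\beta\nabla\omega$, where $J$ is the differential of the flow on $\mathcal T$. Its square is

$$|J\nabla\Phi|^2-2(d-1)\nabla F\cdot\nabla\omega+(d-1)^2|f'|^2|\nabla\omega|^2 .$$

Since $\partial_sF=-(d-1)|f'|^2$, these formulas give (14).

Finally, linearize (14) at $\omega=0$, with a compactly supported parameter $\eta$. On $\mathcal H=0$ this gives

$$\{\mathcal H[N],\mathcal C[\eta]\}=-\frac{d-1}{\kappa}\int\sqrt g\,N\Big[-\nabla^2\eta+\nabla f\cdot\nabla\eta+(Q+\xi\chi)\eta\Big].$$

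Now use $\partial_t\mathcal C[\eta]=\{\mathcal C[\eta],\mathcal H[N]\}$ and integrate by parts to obtain (15). ∎

For $f=\tau=0$, equation (15) is the usual Raychaudhuri equation. Applied to data with $\chi=0$, the first three rows of the table also give

$$\partial_s(e^{2s}P)=2(d-1)e^{2s}q .\tag{16}$$

### 3.3 Gauge Fixing the Hamiltonian Constraint

**Proposition 2.** *A solution contains at most one clock slice.*

*Proof.* We adapt the maximal distance argument of Brill and Flaherty [18] to the metric $\tilde{\mathbf g}=e^{2f(\Phi)}\mathbf g$. This metric has the same causal curves and Cauchy surfaces as $\mathbf g$.

Suppose that $S_1\neq S_2$ are clock slices. After relabelling, some point of $S_2$ lies in the chronological future of $S_1$. The $\tilde{\mathbf g}$-distance from $S_1$ is continuous on $S_2$, and by (B) it tends to zero at $\partial\Sigma$. It therefore attains a maximum $l>0$. By global hyperbolicity, this maximum is realized by a timelike $\tilde{\mathbf g}$-geodesic. The geodesic is normal to both slices, and has no focal point of either slice in its interior [19].

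We can thus construct two Gaussian foliations of $\tilde{\mathbf g}$ along the geodesic, each reaching its midpoint. One runs forward from $S_1$, with distance function $t_1$. The other runs backward from $S_2$, with distance function $t_2$. Near the midpoint $t_1+t_2\le l$, with equality at the midpoint. So the leaf $t_2=l/2$ touches the leaf $t_1=l/2$ from the past, and their mean curvatures there satisfy $K_2\le K_1$. The two leaves have the same normal at that point, hence the same $K_0$. Therefore $\chi_2\le\chi_1$.

With respect to $\mathbf g$, both foliations have lapse $N=e^{-f}$. For this lapse the derivative term in (15) vanishes, leaving

$$\partial_t(\sqrt g\chi)+N\xi\,\sqrt g\chi=-N\sqrt g\,Q<0$$

along the geodesic. A solution of this equation that vanishes at one time is negative afterwards and positive before. Hence $\chi_1<0<\chi_2$ at the midpoint, which is a contradiction. ∎

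This proves part 1 of Theorem 1. For part 3, deform a clock slice with lapse $N=e^{-f}\eta$. By (15), $\chi$ changes by $-e^{-f}L_0\eta$, where

$$L_0=-\nabla^2+\nabla f\cdot\nabla+Q.$$

At the boundary $\nabla f\to0$, and $Q\to q(\Phi_*,0)=d/\ell^2$ by (9). Lemma 1 of the Appendix shows that $L_0$ is invertible on $C_\mu$. Any normalizable $\delta\chi$ is therefore removed by a unique normalizable lapse.

### 3.4 Generalized Lichnerowicz Equation: Existence and Uniqueness

By (14), the flowed data satisfy the Hamiltonian constraint exactly when

$$\nabla^2\omega+\vartheta|\nabla\omega|^2-\nabla F\cdot\nabla\omega=\frac{R+E(x,\omega)}{2(d-1)} .\tag{17}$$

**Proposition 3.** *For any data in $\mathcal P$ with $\chi=0$, equation (17) has exactly one solution $\omega\in C_\epsilon$. The solution depends differentiably on the data, and a normalizable variation of the data gives $\delta\omega\in C_\mu$.*

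*Proof.* **Step 1: negative curvature.** Since $R\to R_\infty<0$, there is a compactly supported $\psi$ such that $R-2(d-1)\psi$ has negative supremum. Lemma 1 gives $u\in C_\epsilon$ with $\nabla^2u=\psi$. The scalar curvature of $e^{2u}g$ then has negative supremum as well. By the group property we may replace the data by their image under $\mathscr F_u$. So we assume that $\sup R<0$.

**Step 2: barriers.** Write $E=e^{2s}P-M$, where

$$M=e^{2s}\Big(|\sigma|^2+|\nabla\Phi|^2+\sum_j\rho_j\Big).$$

The function $M$ is nonnegative, and it is nonincreasing in $s$ by the table above and (C1). By (16) and (C3), $E$ increases strictly with $s$, tends to $+\infty$ as $s\to+\infty$, and has limit at most zero as $s\to-\infty$.

This holds for all values of the pointwise data $(\Phi,\nu,\sigma,\nabla\Phi,\rho_j)$. The values taken on $\Sigma$, in orthonormal frames, lie in a compact set. Continuity and monotonicity therefore give constants $s_-<0<s_+$ such that

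$$R+E(x,s_-)<0<R+E(x,s_+)\qquad\text{on all of }\Sigma .$$

**Step 3: a bounded solution.** The gradient terms in (17) can be removed by a change of unknown. Set

$$\Psi(x,s)=\int_0^s\exp\Big(\tfrac12\big[(d-2)t-F(x,t)\big]\Big)\,dt,\qquad w(x)=\Psi(x,\omega(x)).$$

Then $\Psi_s>0$, $\Psi_{ss}=\vartheta\Psi_s$ and $2\nabla\Psi_s=-\Psi_s\nabla F$. By the chain rule, (17) is equivalent to

$$\nabla^2w=\Big[\nabla^2\Psi+\Psi_s\,\frac{R+E}{2(d-1)}\Big]_{s=\omega}=:Z(x,w).\tag{18}$$

By Step 2, $w_-=\Psi(\cdot,s_-)<0$ is a subsolution and $w_+=\Psi(\cdot,s_+)>0$ is a supersolution. Between them, $Z$ is smooth with bounded derivatives.

On each smooth compact domain, the method of sub- and supersolutions [20] gives a solution with $w_-\le w\le w_+$ and zero boundary values. Exhaust $\Sigma$ by such domains. Interior elliptic estimates are uniform on balls of a fixed radius, so a subsequence converges to a global solution. We obtain a solution $\omega$ of (17) with $s_-\le\omega\le s_+$ and with all derivatives bounded.

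**Step 4: decay.** Regard (17) as a linear equation,

$$L\omega:=(-\nabla^2+X\cdot\nabla+c)\,\omega=-\frac{R+\mathcal E}{2(d-1)},\tag{19}$$

with coefficients

$$X=\nabla F-\vartheta\nabla\omega,\qquad c=\int_0^1\big(e^{2s}Q\big)\big|_{s=t\omega}\,dt .$$

The right-hand side lies in $C_\epsilon$ by (9). The coefficients are bounded, and $c\ge c_0>0$ by (C2) and compactness.

The derivatives of $\log z$ are bounded. So for small $\alpha\in(0,\epsilon]$ we have $Lz^{\pm\alpha}\ge\frac12c_0z^{\pm\alpha}$. For a large constant $A$ and any $\eta>0$, the functions $Az^\alpha+\eta z^{-\alpha}\pm\omega$ are then supersolutions that diverge to $+\infty$ at the boundary. By the maximum principle they are nonnegative. Letting $\eta\to0$ gives $|\omega|\le Az^\alpha$, and Schauder estimates give $\omega\in C_\alpha$.

It follows that $X\to0$ and $c\to d/\ell^2$ at the boundary. Lemma 1 now improves the decay to $\omega\in C_\epsilon$.

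**Step 5: uniqueness and dependence on the data.** By the group property we may take one solution to be $\omega=0$, so that $R+\mathcal E=0$. Any other solution satisfies $L\omega=0$ with $c>0$ and tends to zero at the boundary. It vanishes by the maximum principle.

The linearization of (17) at this solution is $-L_0$. It is invertible in the Hölder spaces of weight $\epsilon$, so the implicit function theorem gives differentiable dependence. For a normalizable variation of the data, $L_0\,\delta\omega$ equals a source in $C_\mu$. Hence $\delta\omega\in C_\mu$ by Lemma 1. ∎

Define

$$\Gamma^{\rm red}_{\rm ADM}=\{\mathcal H=0,\ \mathcal C=0\}\subset\mathcal P,$$

with the pulled-back symplectic form and the residual constraints $D_a$ and $G^A$. A point that satisfies these constraints evolves to a solution containing a clock slice. Conversely, by Proposition 2, such a solution determines the point up to spatial diffeomorphisms and matter gauge transformations. So $\Gamma^{\rm red}_{\rm ADM}$ is the reduced phase space of the sector in Theorem 1.

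## 4 Phase Space Enlargement

### 4.1 The Alternative Phase Space

The alternative phase space is $\mathcal P$ with the constraints $D_a$, $G^A$ and

$$\mathcal W+\mathcal A,\qquad\mathcal W=2\Pi+\tilde\beta^I(\Phi)\,\Pi_I .$$

Here $\tilde\beta$ is any complete gauge invariant vector field on $\mathcal T$. The anomaly $\mathcal A$ is a gauge invariant scalar density. It is polynomial in the curvature, the field strengths, $\nabla\Phi$ and their covariant derivatives, with coefficients smooth in $\Phi$. We require the Wess–Zumino condition, that the smeared constraints $\mathcal W+\mathcal A$ commute with each other.

The choice made in [1] is $\tilde\beta^I=-\Delta_I\Phi^I$, with $\mathcal A$ the holographic anomaly. No relation between $\tilde\beta$ and $\beta$ is needed. A constant canonical rescaling of $(g_{ab},\Pi^{ab})$ preserves this class of constraints, so there is no loss in using the radius $\ell$.

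The constraint acts on the metric by Weyl transformations. Each orbit contains exactly one point with $R=R_\infty$. This is the Yamabe theorem of [21], and in our function spaces it is Proposition 3 for pure gravity with $K_{ab}=0$ and $2\Lambda$ replaced by $R_\infty$. Following [1], the reduced phase space is

$$\Gamma^{\rm red}_{\rm ALT}=\{\mathcal W+\mathcal A=0,\ R=R_\infty\},$$

again with the pulled-back form and the residual constraints.

### 4.2 Symplectomorphism Between the Two Phase Spaces

We pass through the intermediate space

$$\Gamma_{\mathcal C}=\{\mathcal C=0,\ R=R_\infty\}.$$

The first step uses the operator from the covariant conformal decomposition of [1],

$$Y^{ab}u=\nabla^a\nabla^bu-g^{ab}\nabla^2u-R^{ab}u .$$

**Proposition 4.** *There is a bijection $\mathscr Y:\Gamma^{\rm red}_{\rm ALT}\to\Gamma_{\mathcal C}$ that preserves $D_a$, $G^A$ and the symplectic form.*

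*Proof.* When $R=R_\infty$, the Ricci and Bianchi identities give

$$g_{ab}Y^{ab}u=(d-1)\Big(-\nabla^2+\frac d{\ell^2}\Big)u,\qquad\nabla_aY^{ab}u=-\tfrac12u\nabla^bR=0 .$$

Consider the shift $\Pi^{ab}\to\Pi^{ab}+\sqrt g\,Y^{ab}u$, with all other canonical variables fixed. It preserves $D_a$ and $G^A$. It changes both $\mathcal C$ and $\mathcal W+\mathcal A$ by $2(d-1)\sqrt g\,(-\nabla^2+d/\ell^2)u$.

Define $\mathscr Y$ by choosing $u$ to solve

$$2(d-1)\Big(-\nabla^2+\frac d{\ell^2}\Big)u=-\frac{\mathcal C}{\sqrt g}.\tag{20}$$

The source lies in $\mathbb R+C_\epsilon$, so Lemma 1 gives a unique solution in that space. The shifted data remain in $\mathcal P$. The same construction with $\mathcal W+\mathcal A$ in place of $\mathcal C$ gives the inverse map. Differentiating (20) shows that a normalizable variation of the data has $\delta u\in C_\mu$.

The operator $Y^{ab}$ is the formal adjoint of the linearized scalar curvature. Thus

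$$\sqrt g\,(Y^{ab}u)\,\delta g_{ab}=\sqrt g\,u\,\delta R+\partial_aB^a,$$

where $B^a$ is bilinear in $(u,\nabla u)$ and $(\delta g,\nabla\delta g)$. Taking the exterior derivative on phase space, the symplectic form changes by

$$\int_\Sigma\delta(\sqrt g\,Y^{ab}u)\wedge\delta g_{ab}=\int_\Sigma\delta(\sqrt g\,u)\wedge\delta R+\int_\Sigma\partial_a\,\delta B^a .$$

The first term vanishes because $R$ is fixed. In the second, $\delta B^a$ is bilinear in normalizable variations. Its flux through a surface of constant $z$ is $O(z^{2\mu-d+1})$, which tends to zero. ∎

*Proof of Theorem 1, part 2.* Each orbit of the group $\mathscr F$ on the surface $\mathcal C=0$ meets $\Gamma_{\mathcal C}$ exactly once, by the Yamabe theorem. It meets $\Gamma^{\rm red}_{\rm ADM}$ exactly once, by Proposition 3. Moving along orbits therefore defines a bijection $\Gamma_{\mathcal C}\to\Gamma^{\rm red}_{\rm ADM}$. It preserves normalizability in both directions, and by (12) it preserves $D_a$ and $G^A$.

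To see that it is symplectic, fix a point $x\in\Sigma$. The canonical variables at $x$ form a finite-dimensional phase space, with Hamiltonian $\mathcal C(x)$. The restriction of its symplectic form to $\mathcal C(x)=0$ is invariant under the flow, and has the flow direction in its kernel. This restriction is therefore preserved even when the flow time $\omega(x)$ depends on all the data. So the symplectic density is preserved at each $x$, and no boundary term arises.

Composing with Proposition 4 gives a symplectomorphism

$$\mathscr F_\omega\circ\mathscr Y:\ \Gamma^{\rm red}_{\rm ALT}\longrightarrow\Gamma^{\rm red}_{\rm ADM}.$$

The functions $u$ and $\omega$ are the unique solutions of covariant equations. Hence the map commutes with all spatial diffeomorphisms and matter gauge transformations that preserve the boundary conditions. This completes the proof of Theorem 1. ∎

### 4.3 Translating Between the Two Phase Spaces

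The physical data are recovered from alternative data in three steps.

1. Use the gauge freedom of $\mathcal W+\mathcal A$ to set $R=R_\infty$.
2. Solve the linear equation (20), and shift $\Pi^{ab}$ by $\sqrt g\,Y^{ab}u$.
3. Solve the semilinear equation (18), and apply $\mathscr F_\omega$.

When $f\ne0$, the last step moves the scalars as well as the conformal factor. When $f=0$, the scalars stay fixed, and it is $\nu+\frac{d-1}d\tau'$, rather than $\nu$, that scales as $e^{-d\omega}$. The extra term cancels the gradient of $K=\tau(\Phi)$ in the momentum constraint.

## 5 Construction of Clocks

We first record why a new gauge is needed, using the mechanism of [9]. Let $d\ge3$, omit the gauge fields, and suppose that $V(\Phi_1)>0$. Take $R=2\Lambda$ and $K_{ab}=0$. Let $\Phi=\Phi_1$ on a ball, and let $\nu$ be supported in that ball, with $|\nu|=\nu_0$ on a smaller one. The momentum constraint holds. On the smaller ball, the ordinary Lichnerowicz equation reads

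$$-\frac{4(d-1)}{d-2}\nabla^2\phi+2\Lambda\phi=2V(\Phi_1)\,\phi^{\frac{d+2}{d-2}}+\nu_0^2\,\phi^{\frac{2-3d}{d-2}} .$$

The right-hand side is at least $C(\nu_0)\phi$, where $C(\nu_0)\to\infty$ as $\nu_0\to\infty$. But a positive function cannot satisfy $-\nabla^2\phi\ge\lambda\phi$ on a ball if $\lambda$ exceeds the first Dirichlet eigenvalue. So for large $\nu_0$ there is no solution, and the map of [1] is undefined on these data.

### 5.1 Proof of Theorem 2

We use a sufficient condition for (C3). Suppose that on each orbit of (5) there is a constant $c>0$ with

$$q\ge c\,(1+P_+),\qquad P_+=\max(P,0).\tag{21}$$

By (16), $y=e^{2s}P$ obeys $\partial_sy\ge c'(e^{2s}+y_+)$ for some $c'>0$. So $y\to+\infty$ as $s\to+\infty$. Also, $y$ cannot stay above a positive constant as $s\to-\infty$. Thus (C3) holds. In particular, when $f=0$ condition (C3) follows from (C2). In that case $\Phi$ is constant on an orbit, $P$ is bounded above, and $q$ has a positive minimum in $\nu$.

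**(a)** We may take $a>0$. Choose $\eta>0$ with $a(1+\eta)<4/\sqrt d$. There is a smooth function $\tilde r$ with $|\tilde r-r|\le1$ and $|\tilde r'|\le1+\eta$ [22]. Averaging over the gauge group makes it invariant. Set

$$f=0,\qquad\tau=Te^{a\tilde r/2}.$$

Then $|\tau'|/\tau\le a(1+\eta)/2<2/\sqrt d$. Hence, for some $c>0$ independent of $T$,

$$q=|\nu|^2+\tau'\!\cdot\nu+\frac{\tau^2}d-\frac{2V}{d-1}\ \ge\ c\,(|\nu|^2+\tau^2)-\frac{2V}{d-1}.$$

Since $V\le Ce^a\tau^2/T^2$, this is positive for large $T$.

**(b)** The assumption on $a$ allows us to choose

$$\frac2{(d-1)a}<\lambda<\frac2{\sqrt d}.$$

Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take $\tau=T$ constant, and take $f$ radial with $\partial_rf=\lambda\zeta(\eta r)$. Then $0\le f''\le C'\eta$, with $C'$ independent of $\eta$. Completing the square in (4) gives

$$q=|\nu|^2-f''(\nu,\nu)-\frac d4(f'\!\cdot\nu)^2+\frac1d\Big(T+\frac{d-2}2f'\!\cdot\nu\Big)^2+\Big[f'\!\cdot V'-\frac{2V}{d-1}\Big].$$

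Fix $\eta$ small. Because $d\lambda^2<4$, the terms outside the square bracket are at least $c(|\nu|^2+T^2)$, with $c>0$ independent of $T$. The square bracket is nonnegative for large $r$, and so is bounded below. For large $T$ we obtain $q\ge\frac c2(|\nu|^2+T^2)$. Since $V$ is bounded below, $P\le C''(|\nu|^2+T^2)$. Thus (C2) and (21) hold.

**(c)** Put $\Phi_*=0$. On a half-line of type (b), use the construction in (b). On a half-line of type (a), take $a>0$ and use

$$f=0,\qquad \tau=T\exp\Big(\frac a2\int_0^{|\Phi|}\zeta\Big).$$

Both constructions give $(f,\tau)=(0,T)$ near the origin. They therefore join smoothly, and no orbit crosses the origin. The preceding estimates apply on each side for a common large $T$.

A finite sum of terms $c\,\Phi^ke^{a\Phi}$ is, at each end, either bounded above or eventually positive with $\partial_rV/V$ tending to a limit. Since $\sqrt d/(d-1)<4/\sqrt d$, each end satisfies (a) or (b).

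**The case $\tau=0$.** Condition (C2) at $\nu=0$ gives $f'\cdot V'>2V/(d-1)$. Combining this with (6) proves (7).

For $V=v_1e^{a\Phi}-v_2e^{b\Phi}$, we have $V'/V\to a$ as $\Phi\to+\infty$. So (7) requires $a\ge2/\sqrt{d(d-1)}$. Conversely, assume this bound and take

$$f=\lambda\Phi,\qquad\lambda=\frac2{(d-1)a},\qquad k=1-\frac{d-1}d\lambda^2\ge0 .$$

Then (C1) is trivial, and

$$q=k\nu^2+\frac2{d-1}\Big(1-\frac ba\Big)v_2e^{b\Phi}>0 .$$

The orbit through $(\Phi,\nu)$ is $(\Phi-2s/a,\ e^{-ds}\nu)$. On it,

$$e^{2s}P=-k\nu^2e^{-2(d-1)s}-2v_1e^{a\Phi}+2v_2e^{b\Phi}e^{2(1-b/a)s}.$$

This is negative for large negative $s$, and tends to $+\infty$ as $s\to+\infty$. So (C3) holds, and Theorem 2 is proved. ∎

### 5.2 Examples

**A massive scalar.** Let $V=\Lambda+\frac12m^2\Phi^2$ with $m^2>0$, and put $c^2=d\,m^2/(d-1)$. The gauge

$$K=\sqrt{\tfrac14d\,c^2+c^2\Phi^2}$$

has $|\tau'|\le c$, so $q\ge-2\Lambda/(d-1)>0$. It is a clock for every mass. If $m^2<8|\Lambda|/d$, the simpler gauge $K=c\,\Phi$ is also a clock. It has $\tau_*=0$, and so keeps the boundary conditions of [1].

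**The breathing mode.** For $n\ge2$, the radius of the sphere in a Freund–Rubin compactification $AdS_{d+1}\times S^n$ has the two-exponential potential above [23], with

$$a=2d\sqrt{\frac n{(d-1)(d+n-1)}},\qquad b=2\sqrt{\frac{d+n-1}{n(d-1)}} .$$

The potential is positive when the sphere is small. Here $a>b$, and the bound on $a$ reduces to $d^3n\ge d+n-1$, which always holds. Theorem 1 therefore applies with $\tau=0$ to the breathing mode truncations of $AdS_5\times S^5$, $AdS_4\times S^7$ and $AdS_7\times S^4$.

The constant in (7) coincides with the one in the trans-Planckian censorship bound of Bedroya and Vafa [24]. Here it arises from purely classical considerations.

## 6 Discussion

### 6.1 Outstanding Issues and Future Work

We have not proved that every solution contains a clock slice. For $\tau=0$, clock slices are the maximal slices of $e^{2f/d}\mathbf g$, which has the same causal structure as $\mathbf g$. Their existence is then a problem of the same kind as the one assumed away in [1] and studied in [3, 5].

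For $\tau\ne0$, the sector in Theorem 1 can omit solutions. Suppose that $f=0$, $\tau\ge0$ and $q\ge q_0>0$, as in the construction for case (a). Along past-directed normal geodesics from a clock slice, (15) gives

$$-\partial_t\chi=Q+\frac{(2\tau+\chi)\chi}{d}\ge q_0+\frac{\chi^2}d .$$

Each such geodesic reaches a focal point, or ends, within proper time $\frac\pi2\sqrt{d/q_0}$. Since the slice is Cauchy, no timelike curve to its past in $\Omega$ is longer than this. A solution with a de Sitter region extending to past infinity therefore lies outside the sector. For theories with such solutions, these clocks identify the alternative phase space with a proper part of the ADM phase space.

Our results are classical and kinematical. The alternative phase space has not been changed, so the candidate quantum states of [1] are available for the new theories under the same analyticity assumption. Their inner product and the inherited Hamiltonian remain to be determined. The interpretation of these states depends on the clock, since they describe data on the clock slice.

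### 6.2 Summary

The replacement of the Hamiltonian constraint by a Weyl-anomaly constraint does not depend on the strong energy condition. It needs only a pair of functions on the scalar manifold obeying (C1)–(C3). Such a pair makes the slice unique and the generalized Lichnerowicz equation uniquely solvable. We constructed one for all polynomial potentials, for single-field sums of polynomials times exponentials, and for the Freund–Rubin breathing mode. In each case the alternative phase space describes exactly the solutions that contain a clock slice.

## Appendix: A Linear Lemma

The following fact is standard for smooth conformally compact metrics [25]. We include a proof for the coefficients used here.

**Lemma 1.** *Let $g\in\mathring g+C_\epsilon$ and $L=-\nabla^2+X\cdot\nabla+c$, where $X$ and $c\ge0$ are bounded with all their derivatives. Suppose that $X\to0$ and $c\to c_\infty$ at $\partial\Sigma$. Let $\alpha>0$ satisfy $\alpha(\alpha-d+1)<c_\infty\ell^2$. Then for each $h\in C_\alpha$, the equation $Lu=h$ has exactly one solution that tends to zero at $\partial\Sigma$, and this solution lies in $C_\alpha$. The same holds in Hölder spaces of weight $\alpha$.*

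The allowed range is $0<\alpha<d$ when $c_\infty=d/\ell^2$, and $0<\alpha<d-1$ when $c_\infty=0$.

*Proof.* Uniqueness follows from the strong maximum principle. For existence, note that

$$Lz^\alpha=\Big(c_\infty-\frac{\alpha(\alpha-d+1)}{\ell^2}+o(1)\Big)z^\alpha .$$

So $Lz^\alpha\ge c_1z^\alpha$ outside a compact set $\Sigma_0$, for some $c_1>0$. Let $u_k$ solve $Lu_k=h$ with zero boundary values on an exhausting sequence of smooth domains. Comparison with $z^\alpha$ gives

$$|u_k|\le C\Big(\sup_\Sigma z^{-\alpha}|h|+\sup_{\Sigma_0}|u_k|\Big)z^\alpha .$$

Suppose that $\sup_{\Sigma_0}|u_k|$ were unbounded. Dividing by it and passing to a subsequence would give a nonzero solution of $Lu=0$ that tends to zero at the boundary, contradicting uniqueness. Hence a subsequence of the $u_k$ converges to a solution that is $O(z^\alpha)$. Schauder estimates on balls of a fixed radius give the same decay for its derivatives and Hölder norms. ∎
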